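# Exact $L^p$ posterior rates for Pitman–Yor Gaussian mixtures at analytic densities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study density estimation with a Pitman–Yor mixture of Gaussians and a random bandwidth. For densities with stretched-exponential tails, we give a necessary and sufficient condition for the posterior to contract at rate $n^{-1/2}$ up to a power of $\log n$. In terms of that condition we determine the exact power in every $L^p$-norm, $1\le p\le\infty$. It does not depend on the discount parameter, and it exceeds the minimax power. The condition holds for all supersmooth densities with monotone tails, which gives faster rates than those of Scricciolo (2012) under fewer hypotheses. Analyticity alone is not enough: at the density $x^2\phi(x)$ the rate is $n^{-3/8}$, up to logarithms, for $p\le2$.

## 1. Introduction

Gaussian mixtures with a random discrete mixing distribution have been a standard Bayesian model for a density since Ferguson [6] and Lo [11]. The basic frequentist question is how fast the posterior concentrates around the density $f_0$ that generated the data.

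Ghosal and van der Vaart [8] obtained the Hellinger rate $n^{-1/2}\log n$ for Dirichlet mixtures when $f_0$ is itself a sub-Gaussian normal mixture. Kruijer et al. [10] and Shen et al. [15] proved adaptation over Hölder classes. Scricciolo [14, Theorem 4.2] considered analytic densities with exponentially decaying Fourier transform and obtained rates $n^{-1/2}(\log n)^\kappa$ in all $L^p$-norms. Donnet et al. [5] treat empirical Bayes versions. The theorem in [14] assumes monotone tails and a summability condition on all the ratios $f_0^{(j)}/f_0$. Its exponent $\kappa$ increases when the Pitman–Yor discount is positive, and it comes with no lower bound.

We ask which densities are recovered at a nearly parametric rate, and with what power of the logarithm. Both answers depend on how small a bandwidth is needed to approximate $f_0$ by a Gaussian mixture, which we measure by an index $r$. Let $f_0$ have tails of order $e^{-|x|^\varpi}$ and the base measure tails of order $e^{-|\theta|^\delta}$, up to constants in the exponents. We prove the rate
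$$
n^{-1/2}(\log n)^{\frac12\left(\max\{1,\delta/\varpi\}+\frac1\varpi+\frac1r\right)+\frac1r\left(\frac12-\frac1p\right)_+},
$$
and show that it cannot be improved when $\varpi\le2$. Conversely, a nearly parametric rate forces $f_0$ to have some index $r$. We then remove the summability condition from the theorem in [14], extend it to all supersmooth classes and lower its exponents. We also show that its shape condition cannot simply be dropped.

The main new tool is an *upper* bound on prior small-ball probabilities, of the same exponential order as the lower bound. It combines a Toeplitz determinant with the conjugacy of the Pitman–Yor process. Trigonometric moment matrices were used by Ma et al. [12] to bound the number of components of an approximating mixture. Here they bound a probability.

Several other ingredients are borrowed. The tests follow Giné and Nickl [9], and the local moment matching follows Zhang [16]. Correcting the mixing density to undo the Gaussian smoothing goes back to [10], and combining this with a frequency cut-off to [14]. Lower bounds by comparison of prior masses are due to Castillo [3]. Arbel et al. [2] showed that a global tuning parameter can be suboptimal for a local loss.

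Section 2 describes the model and Section 3 gives a general contraction theorem. The main results are in Section 4. Section 5 contains the prior estimates, and Section 6 the approximation results and the proof of the upper bound. The remaining proofs are in the Appendix.

### 1.1 Notation

We write $\ell=\log n$, $\hat f(t)=\int e^{itx}f(x)\,dx$, and $\phi_\sigma$ for the $N(0,\sigma^2)$ density, with $\phi=\phi_1$. The variable $\zeta$ is standard normal. Positive constants $c,C$, and those implicit in $\lesssim$ and $\asymp$, may change from line to line and do not depend on $n$. Statements involving $n$ are meant for large $n$.

For densities $f,f_0$ we have $\|f-f_0\|_1=2\int(f_0-f)_+$. Hence
$$
\|f-f_0\|_1\le 4a\|f-f_0\|_p+2P_0(|X|>a),\qquad a\ge1,\quad p\in[1,\infty].\tag{1.1}
$$

## 2. Model description

The observations $X^{(n)}=(X_1,\dots,X_n)$ are i.i.d. from a continuous density $f_0$. The model is $f_{F,\sigma}=F*\phi_\sigma$, and we call such a density a *mixture at scale $\sigma$*. It is also a mixture at every smaller scale.

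Under the prior $\Pi$, the pair $(F,\sigma)$ is independent, with $\sigma\sim G$ and $F\sim\mathrm{PY}(\gamma,d,\alpha)$. The discount is $d\in[0,1)$, the concentration is $\gamma>-d$, and $\alpha$ is the base probability measure. The case $d=0$ is the Dirichlet process. We write $\Pi_0$ for the law of $F$. The following assumptions hold throughout.

- **(A₀)** $G$ has a continuous positive density $G'$ on $(0,\infty)$. For some $D_1,D_2>0$, $t\ge0$ and all small $\sigma$,
$$e^{-D_1\sigma^{-1}\log^t(1/\sigma)}\le G'(\sigma)\le e^{-D_2/\sigma}.$$
- **(A₁)** $\alpha$ has a density $\alpha'(\theta)\asymp e^{-b|\theta|^\delta}$, with $b>0$ and $\delta\in(0,2]$.

These follow from the prior assumptions of [14, Theorem 4.2]. The posterior *contracts at rate* $\varepsilon_n$ in $L^p$ if $E_0\Pi(\|f_{F,\sigma}-f_0\|_p>M\varepsilon_n\mid X^{(n)})\to0$ for some constant $M$.

We use the following facts from Pitman [13]. A sample $\theta_1,\dots,\theta_N$ from $F$ has no ties with probability $\prod_{i<N}(\gamma+id)/(\gamma+i)$. Given that event, it is i.i.d. from $\alpha$. Given any sample, with distinct values $\theta_1^*,\dots,\theta_q^*$ of multiplicities $n_1,\dots,n_q$, we can write
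$$
F=\mu/Y_+,\qquad \mu=\sum_{j=1}^qY_j\delta_{\theta_j^*}+Y_0F',\qquad Y_+=\sum_{j=0}^qY_j.\tag{2.1}
$$
Here $Y_j\sim\mathrm{Gamma}(n_j-d)$ for $j\ge1$, $Y_0\sim\mathrm{Gamma}(\gamma+qd)$ and $F'\sim\mathrm{PY}(\gamma+qd,d,\alpha)$ are independent. The total $Y_+\sim\mathrm{Gamma}(N+\gamma)$ is independent of $F$.

Let $\mathcal A^{\rho,r,L}$ be the class of densities with $\int e^{2(\rho|t|)^r}|\hat f(t)|^2dt\le2\pi L$. Its members are called supersmooth, and they are analytic if $r\ge1$. We consider four conditions on $f_0$.

- **(a)** *Approximability with index $r\in(0,2]$.* There are $\rho,L>0$ such that, for every $m\ge1$, some mixture $f$ at scale $\rho m^{1/2-1/r}$ has $\|f-f_0\|_\infty\le Le^{-m}$.
- **(b)** *Quasi-monotonicity.* There is $C_0\ge1$ such that, for each $x$, we have $f_0\le C_0f_0(x)$ on $(-\infty,x]$ or on $[x,\infty)$.
- **(c)** *Tails.* For some $M_0,c_0,\varpi>0$, we have $f_0(x)\le M_0e^{-c_0|x|^\varpi}$ for all $x$.
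- **(d)** *Exact tail order.* For the same $\varpi$ and some $c_1,x_0$, we have $f_0(x)\ge e^{-c_1x^\varpi}$ for $x\ge x_0$.

Conditions (a) and (c) imply $|\hat f_0(t)|\lesssim e^{-c|t|^r}$: take $m=|t|^r$ and use (1.1). So $f_0$ then lies in a class $\mathcal A^{\rho',r,L'}$ with the same $r$. Condition (b) holds if $f_0$ is bounded, positive, and monotone on each tail, as assumed in [14].

**Example 2.1.** Gaussian location mixtures satisfy (a) with $r=2$. Now let $f_0(x)=\int\phi_s(x-\theta)\,Q(d\theta,ds)$ with $Q(s\le y)\lesssim\exp(-cy^{-\tau})$. Discarding the components with $s<\rho m^{-1/\tau}$, for small $\rho$, gives (a) with $1/r=1/2+1/\tau$. The logistic density is of this form with $\tau=2$ [1], so it has $r=\varpi=1$.

**Example 2.2.** Let $f_0=h\,f_{F,\sigma_0}$, where $h(x)=\int e^{itx}\nu(dt)$ is real and $\inf h>0$. If $\int e^{(\rho|t|)^r}|\nu|(dt)<\infty$ for some $r<2$, then (a) holds with this $r$. See Lemma 6.2.

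## 3. Posterior contraction rates for kernel mixtures

Fix an even Schwartz function $S$ with $\hat S=1$ on $[-1,1]$ and $\hat S=0$ outside $[-2,2]$. Put $S_\Omega(x)=\Omega S(\Omega x)$ and $R_\Omega f=f-S_\Omega*f$. For all $F$ and $p\in[1,\infty]$,
$$
\|R_\Omega f_{F,\sigma}\|_p\lesssim n^{-3}\qquad\text{if }1\le\Omega\le n\text{ and }\sigma\Omega\ge4\sqrt\ell.\tag{3.1}
$$
To see this, let $u=R_{\sigma\Omega}\phi$, whose Fourier transform vanishes on $[-\sigma\Omega,\sigma\Omega]$. Both $\|u\|_\infty\lesssim\|\hat u\|_1$ and $\|u\|_1\lesssim\|\hat u\|_2+\|\hat u'\|_2$ are $O(e^{-\sigma^2\Omega^2/4})$. Finally, $R_\Omega\phi_\sigma=\sigma^{-1}u(\cdot/\sigma)$ and $\sigma^{-1}\le\Omega$.

Let $Z_n=\int\prod_i(f_{F,\sigma}/f_0)(X_i)\,d\Pi$. We call $K=K_n\to\infty$ an *evidence bound* if $P_0^n(Z_n\ge e^{-K})\to1$. As in [7], Fubini's theorem then gives, for sets $B_n$ and tests $\chi_n$,
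$$
E_0\chi_n\to0,\quad\int_{B_n}E_{f_{F,\sigma}}(1-\chi_n)\,d\Pi\le e^{-2K}\quad\Longrightarrow\quad E_0\Pi(B_n\mid X^{(n)})\to0.\tag{3.2}
$$
In particular, sets of prior mass at most $e^{-2K}$ are negligible under the posterior.

**Theorem 3.1.** *Let $f_0$ satisfy (c) and let $K$ be an evidence bound. Let $\Omega=\Omega_n\ge1$ and $\varepsilon^2=(K+\ell\Omega)/n$ satisfy $\Omega\varepsilon^2\le1$. Suppose that $\|R_\Omega f_0\|_p\le\varepsilon$ for $p=1,\infty$, and that $E_0\Pi(\sigma<4\sqrt\ell/\Omega\mid X^{(n)})\to0$. Then, for every $p\in[1,\infty]$, the posterior contracts in $L^p$ at rate $\varepsilon\,\Omega^{(1/2-1/p)_+}$.*

## 4. Posterior rates for Pitman–Yor mixtures

### 4.1 The exact rate

Define
$$
\lambda=\max\{1,\delta/\varpi\},\qquad k=\lambda+\frac1\varpi+\frac1r,\qquad
\varepsilon_{n,p}=n^{-1/2}(\log n)^{\frac k2+\frac1r\left(\frac12-\frac1p\right)_+}.\tag{4.1}
$$

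**Theorem 4.1.** *Let $f_0$ satisfy (a) and (c), with $1/r+1/\varpi\ge1$.*

1. *For $p\in[1,2]$, the posterior contracts in $L^p$ at rate $\varepsilon_{n,p}$.*
2. *If (d) also holds, the same is true for $p\in(2,\infty]$.*
3. *Without (d), for $p\in(2,\infty]$ it contracts at rate $n^{-1/2}(\log n)^{k/2+(k-1)(1/2-1/p)}$.*

*Each assertion is uniform over all $f_0$ that satisfy the conditions with given constants.*

The restriction $1/r+1/\varpi\ge1$ is automatic when $\varpi\le2$. The prior depends on none of $r,\varpi,p$.

**Theorem 4.2.** *Let $r\in(0,2)$ and $\varpi\in(0,2]$. There is a positive density $f_0$, monotone on $(-\infty,-1]$ and on $[1,\infty)$, which satisfies (a)–(d) and has the following property. For some $c>0$,*
$$
\liminf_{n\to\infty}E_0\Pi\big(\|f_{F,\sigma}-f_0\|_p\le c\,\varepsilon_{n,p}\text{ for some }p\in[1,\infty]\ \big|\ X^{(n)}\big)=0 .
$$
*For $r=2$ the same expectation tends to zero for a sequence of densities $f_0=f_{0,n}$ that satisfy (a)–(d) with fixed constants.*

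Thus $\varepsilon_{n,p}$ is the exact worst-case rate. The density in Theorem 4.2 belongs to a class $\mathcal A^{\rho',r,L'}$, over which a kernel estimator attains $n^{-1/2}(\log n)^{1/(2r)}$ in $L^2$ [4]. The posterior therefore misses the minimax rate by a factor of at least $(\log n)^{(\lambda+1/\varpi)/2}$.

The next result shows that condition (a) is necessary.

**Theorem 4.3.** *Let $f_0$ satisfy (c). The following are equivalent.*

1. *For some $p\in[1,\infty]$ and $\kappa<\infty$, the posterior contracts in $L^p$ at rate $n^{-1/2}(\log n)^\kappa$.*
2. *For some $\kappa<\infty$, it does so for every $p\in[1,\infty]$.*
3. *The density $f_0$ satisfies (a) for some $r\in(0,2]$.*

### 4.2 Adaptive estimation of analytic densities

**Corollary 4.4.** *Let $f_0\in\mathcal A^{\rho_0,r_0,L_0}$, for any $r_0>0$, satisfy (b) and (c). Then Theorem 4.1 applies with $1/r=1/r_0+3/2$.*

This follows from Lemma 6.1. It needs neither $r_0\ge1$ nor the summability condition of [14].

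We compare with the arXiv version of [14]. There the exponent of $\log n$ is $(2-1/p)\psi$ for $p\ge2$, and exceeds $2\psi$ for $p<2$, where
$$
\psi\ge\frac12+\Big(\frac1{\varpi\wedge2}+\frac1{r_0\wedge2}\Big)(1+1_{\{d>0\}}).
$$
In Corollary 4.4 we always have $k<3\psi$ and $k+1/r<4\psi$. Our exponent is therefore strictly smaller for all $p\le2$, and for all $p>2$ under (d). Without (d) it is no larger when $\delta\le\varpi$. For $r_0=\varpi=\delta=1$ and $t=1/2$ the exponents are as follows.

| | $L^1$ | $L^2$ | $L^\infty$ |
|---|---|---|---|
| [14], $d=0$ | $21/2$ | $15/4$ | $5$ |
| [14], $d>0$ | $37/2$ | $27/4$ | $9$ |
| Corollary 4.4 with (d), any $d$ | $9/4$ | $9/4$ | $7/2$ |
| Theorem 4.1 with $r=1$ and (d), any $d$ (exact) | $3/2$ | $3/2$ | $2$ |

### 4.3 Analytic densities without a shape condition

**Theorem 4.5.** *If $f_0\in\mathcal A^{\rho_0,r_0,L_0}$ satisfies (c), then for $p\in[1,2]$ the posterior contracts in $L^p$ at rate $n^{-3/8}(\log n)^C$. For $f_0(x)=x^2\phi(x)$ and every $p\in[1,\infty]$,*
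$$
E_0\Pi\big(\|f_{F,\sigma}-f_0\|_p\le n^{-3/8}(\log n)^{-C}\ \big|\ X^{(n)}\big)\to0 .
$$

The density $x^2\phi(x)$ is entire and has Gaussian tails, as does its Fourier transform. Its single zero forces a small bandwidth everywhere.

**Remark 4.1.** Some questions remain open. On the class of Corollary 4.4, with $r_0<2$ and $\varpi\le2$, the worst-case rate under (d) lies between the values of (4.1) at $1/r=1/r_0$ and at $1/r=1/r_0+3/2$. We do not determine it. We do not know whether (d) is needed for $p>2$, and we have no matching lower bound for $\varpi>2$. We also do not treat the normalized inverse-Gaussian process considered in [14]. Under that prior a fixed interval has mass below $\xi$ with probability at most $e^{-c/\sqrt\xi}$, so Lemma 5.1 does not carry over.

## 5. Prior estimates

### 5.1 A lower bound

Let $d_{BL}(F,F')=\sup\{|\int\psi\,d(F-F')|:\|\psi\|_\infty\le1,\ \|\psi'\|_\infty\le1\}$.

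**Lemma 5.1.** *Let $F_N=\sum_{j\le N}p_j\delta_{z_j}$ be a probability measure on $[-a,a]$, with $a\ge1$, and let $\xi\in(0,1/2)$. Then*
$$
\Pi_0(d_{BL}(F,F_N)\le6\xi)\ge\exp\{-CN(\log(N/\xi)+a^\delta)\}.
$$

*Proof.* Draw $\theta_1,\dots,\theta_N$ from $F$. They are distinct and satisfy $|\theta_j-z_j|\le\xi$ for all $j$ with probability at least $(c/N)^N(c\xi e^{-b(a+1)^\delta})^N$.

Given such a sample, the weights $W_j=Y_j/Y_+$ in (2.1) have the Dirichlet density
$$
\frac{\Gamma(N+\gamma)}{\Gamma(1-d)^N\Gamma(\gamma+Nd)}\,w_0^{\gamma+Nd-1}\prod_{j=1}^Nw_j^{-d}\ \ge\ c^Nw_0^{\gamma+Nd}.
$$
Consider the box $0\le w_j-(1-2\xi)p_j\le\xi/N$, $1\le j\le N$, which has volume $(\xi/N)^N$. On it, $w_0\in[\xi,2\xi]$ and $w_0+\sum_j|w_j-p_j|\le5\xi$, so $d_{BL}(F,F_N)\le6\xi$. Multiplying the bounds gives the result. ∎

### 5.2 An upper bound

From now on, $\beta=(1-d)/2$ and $\eta=\beta/100$.

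**Lemma 5.2.** *Fix $C_1\ge1$. Let $J$ be an interval with $1/C_1\le|J|\le n^\eta$, and let $\sigma\in[n^{-\eta},C_1]$. Let $v$ be a probability density with $v\ge n^{-\eta}$ on $J$. Then*
$$
\Pi_0\big(\|f_{F,\sigma}-v*\phi_\sigma\|_1\le n^{-1/3}\big)\le\exp\Big\{-c\,\frac{|J|\sqrt\ell}{\sigma}\big(\ell+\operatorname{dist}(0,J)^\delta\big)\Big\},
$$
*where $c$ depends only on $C_1$ and the prior.*

*Proof.* Call the event $B$, and put
$$
N=\Big\lfloor\frac{|J|\sqrt\ell}{20\pi\sigma}\Big\rfloor,\quad w=1_J*\phi_{2\sigma},\quad z(\theta)=e^{2\pi i\theta/|J|},\quad m_j(F)=\int z^jw\,dF,\quad\xi=n^{-1/4}.
$$
Then $\sqrt\ell\lesssim N\le n^{3\eta}$, $0<w\le1$, and $w\ge c$ on $J$.

*Step 1: the moments are pinned down.* On $B$ we have $|\hat F(u)-\hat v(u)|\le n^{-1/3}e^{\sigma^2u^2/2}$. Let $|j|\le N$ and $y=2\pi j/|J|$, so that $\sigma^2y^2\le\ell/100$. Since $u^2/2\le(u-y)^2+y^2$, Parseval's formula gives
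$$
|m_j(F)-m_j(v)|\le n^{-1/3}|J|\int e^{-2\sigma^2(u-y)^2+\sigma^2u^2/2}du\lesssim n^{-1/3+1/100}|J|/\sigma.
$$
Hence $|m_j(F)-m_j(v)|\le\xi$.

*Step 2: a determinant is large.* Let $H(F)=(m_{i-j}(F))_{i,j\le N}$. The powers of $z$ are orthogonal on $J$, so $H(v)\succeq cn^{-\eta}I$. On $B$ we have $\|H(F)-H(v)\|_{\rm op}\le N\xi$, and therefore $\det H(F)\ge n^{-2\eta N}$.

Let $V(\theta)=\det(z(\theta_j)^i)_{i,j\le N}$. Andréief's identity states that
$$N!\det H(F)=\int|V|^2\prod_jw(\theta_j)\,dF^{\otimes N}.$$
We multiply by $1_B$ and take prior expectations. Since $V$ vanishes at ties,
$$
N!\,n^{-2\eta N}\,\Pi_0(B)\le\int|V(\theta)|^2\prod_jw(\theta_j)\;\Pi_0(B\mid\theta)\,d\alpha^{\otimes N}(\theta).\tag{5.1}
$$
Here $\Pi_0(\cdot\mid\theta)$ is the law (2.1) with $q=N$.

*Step 3: a volume bound.* Fix $\theta$ with $V(\theta)\ne0$. The variable $Y_+$ is independent of $F$, and $P(|Y_+-N|\le\xi)\ge1/n$. On $B\cap\{|Y_+-N|\le\xi\}$ we have $|m_i(\mu)-Nm_i(v)|\le3N\xi$ for $1\le i\le N$.

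Let $A=(z(\theta_j)^iw(\theta_j))_{i,j\le N}$, and condition on $Y_0$ and $F'$. On the event just described, $Y=(Y_1,\dots,Y_N)$ lies in a set
$$
E=\{y\in\mathbb R^N:\|Ay-y_0\|\le3N^{3/2}\xi\}
$$
with $y_0\in\mathbb C^N$ fixed. Differences of points of $E$ lie in an ellipsoid with matrix $\operatorname{Re}(A^*A)$. By concavity of $\log\det$, we have $\det\operatorname{Re}(A^*A)\ge|\det A|^2$. Thus
$$
|E|\le\frac{(12N^{3/2}\xi)^N}{|\det A|}\le\frac{n^{-N/5}}{|V|\prod_jw(\theta_j)}.
$$
The $\mathrm{Gamma}(1-d)$ density lies in $L^{1/(1-\beta)}$, because $d<1-\beta$. Hölder's inequality gives $P(Y\in E)\le C^N|E|^\beta$. Therefore
$$
\Pi_0(B\mid\theta)\le nC^Nn^{-\beta N/5}\Big(|V|\prod_jw(\theta_j)\Big)^{-\beta}.
$$

*Step 4: conclusion.* Insert this in (5.1). Hadamard's inequality gives $|V|^{2-\beta}\le N^N\le e^NN!$, and $w^{1-\beta}\le w^{1/2}$. Hence
$$
\Pi_0(B)\le n\Big(Cn^{2\eta-\beta/5}\int w^{1/2}d\alpha\Big)^N\le\Big(Cn^{-\beta/8}\int w^{1/2}d\alpha\Big)^N .
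$$
Let $D=\operatorname{dist}(0,J)$. For $|\theta|<D/2$ we have $w(\theta)\le e^{-D^2/(32\sigma^2)}$. Since $\delta\le2$, assumption (A₁) gives $\int w^{1/2}d\alpha\le Ce^{-cD^\delta}$, and the lemma follows. ∎

### 5.3 Posterior spread at a small bandwidth

**Lemma 5.3.** *Let $f_0$ be a bounded density. For all data, all $s\in[1/n,1]$ and all $p\in[1,\infty]$,*
$$
\Pi\big(\sigma\le s,\ \|f_{F,\sigma}-f_0\|_p\le c(ns)^{-1/2}\ \big|\ X^{(n)}\big)\le Cs .
$$

*Proof.* Put $A=\sqrt2/(1-d)$ and $\eta_0=1/(8A)$. Choose a bounded interval $I$ with $P_0(I^c)\le\eta_0$. By Hölder's inequality it suffices to treat the norm of $L^1(I)$.

Introduce the latent locations $\theta_1,\dots,\theta_n$ of the observations. Given these and $\sigma$, the posterior law of $F$ is (2.1). We condition on them, on $\sigma\le s$ and on $F'$. Let
$$U=\|\mu*\phi_\sigma-nf_0\|_{L^1(I)}.$$
This is 1-Lipschitz in each $Y_j$, so $\operatorname{Var}U\le n+\gamma$ by the Efron–Stein inequality. We claim that $EU\gtrsim y:=\sqrt{n/s}$.

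Let $\bar f=E(\mu*\phi_\sigma)/n$. If $\|\bar f-f_0\|_{L^1(I)}\ge\eta_0$, Jensen's inequality gives $EU\ge\eta_0n\ge\eta_0y$.

Otherwise, let $\bar q=n^{-1}\sum_i\phi_{\sigma/\sqrt2}(\cdot-\theta_i)$. It satisfies $\bar q\le A\bar f$, because $n_j-d\ge(1-d)n_j$. The function $\bar f$ has mass $1+\gamma/n$, so $\int_{I^c}\bar f\le3\eta_0$. Hence
$$
\int_I\min\{\bar q,A\|f_0\|_\infty\}\ge1-4A\eta_0=\tfrac12,
$$
and so $\int_I\sqrt{\bar q}\ge c$.

For each $x$, consider $\sum_{j\ge1}(Y_j-EY_j)\phi_\sigma(x-\theta_j^*)$. Its variance is at least $cn\bar q(x)/\sigma$. Its kurtosis is at most $3+6/(1-d)$, since all the shape parameters are at least $1-d$. By Hölder's inequality, its mean absolute value is at least $c\sqrt{n\bar q(x)/\sigma}$. Now $E|W-a|\ge\frac12E|W-EW|$ for any variable $W$ and constant $a$, and the independent centred term in $Y_0$ can only increase this mean. Integrating over $I$ proves the claim.

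Write the claim as $EU\ge4c_2y$, with $c_2\le1$. Suppose that $\|f_{F,\sigma}-f_0\|_{L^1(I)}\le c_2y/n$ and $|Y_+-n|\le c_2y$. Then $U\le3c_2y$. Chebyshev's inequality, applied to $U$ and $Y_+$, bounds the probability in the lemma by $Cn/y^2=Cs$. ∎

## 6. Approximation results and proof of Theorem 4.1

**Lemma 6.1.** *If $f_0\in\mathcal A^{\rho_0,r_0,L_0}$ satisfies (b) and (c), then it satisfies (a) with $1/r=1/r_0+3/2$.*

*Proof.* It suffices to treat large $m$. Put $T=(3m)^{1/r_0}/\rho_0$ and $\xi=e^{-2m}$, and define
$$
q(z)=2\xi+\frac1{2\pi}\int_{-T}^Te^{-itz}\hat f_0(t)\,dt,\qquad z\in\mathbb C.
$$
By Cauchy–Schwarz, $f_0+\xi\le q\le f_0+3\xi$ on $\mathbb R$. Also $|q(z)|\le Ce^{T|\operatorname{Im}z|}$.

Fix $x$. By (b), after a reflection if necessary, $Q(z)=q(x+z)/(3C_0q(x))$ satisfies $|Q|\le1$ on $[0,\infty)$. It also satisfies $|Q(z)|\le e^{3m+T|z|}$ on $\mathbb C$.

Let $R=m/T$. The function $\log|Q(w^2)|$ is subharmonic in the upper half-disc of radius $\sqrt R$. It is at most $0$ on the diameter and at most $4m$ on the arc. The harmonic measure of the arc is
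$$
\frac2\pi\arg\frac{\sqrt R+w}{\sqrt R-w}\le\frac{4|w|}{\pi\sqrt R}.
$$
With $\Lambda=mT$, the maximum principle gives $\log|Q(z)|\le6\sqrt{\Lambda|z|}$ for $|z|\le R$. For $|z|>R$ we have $\log|Q(z)|\le4T|z|$. Thus $|Q(z)|\le e^{3+4\Lambda|z|}$ everywhere. Cauchy's estimate on circles of radius $1/\Lambda$ now yields
$$
|q(x+z)-q(x)|\le Cq(x)\,\Lambda|z|\,e^{4\Lambda|z|}.
$$

Take $\sigma=c/\Lambda\asymp m^{-1-1/r_0}$ with $c$ small, and set $v(x)=Eq(x+i\sigma\zeta)$. This function is real, and the last bound gives $0\le v\le2q$. Since $Ee^{-it(x+i\sigma\zeta)}=e^{-itx+\sigma^2t^2/2}$, we have $v*\phi_\sigma=q$.

Choose $a\asymp m^{1/\varpi}$ so that $f_0\le\xi$ outside $[-a,a]$ and $P_0(|X|>a)\le\xi$. Let $u=v1_{[-a,a]}$. Then $\|u*\phi_\sigma-f_0\|_\infty\le11\xi$. All but a fraction $\xi$ of the mass of $u*\phi_\sigma$ lies in $[-2a,2a]$, so $\int u=1+O(a\xi)$. Normalizing $u$ gives a mixture at scale $\sigma$ within $O(a\xi)\lesssim e^{-m}$ of $f_0$. ∎

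For $s<\sigma_0$, put $\sigma_1^2=\sigma_0^2-s^2$ and $\omega=\sigma_0^2/\sigma_1^2$. Completing the square gives
$$
\phi_{\sigma_0}(x-\theta)e^{itx}=\int\phi_s(x-y)\,\phi_{\sigma_1}(y-\theta)\,e^{it(\theta+\omega(y-\theta))+\omega s^2t^2/2}\,dy.\tag{6.1}
$$

**Lemma 6.2.** *The densities of Example 2.2 satisfy (a).*

*Proof.* Let $T=m^{1/r}/\rho$ and $s=\rho m^{1/2-1/r}$. Let $h_T$ be obtained by restricting $\nu$ to $[-T,T]$, so that $\|h-h_T\|_\infty\lesssim e^{-m}$.

For large $m$ we have $\omega\le2$, and hence $\omega s^2t^2/2\le(\rho|t|)^r$ on $[-T,T]$. By dominated convergence, $\int_{-T}^Te^{itx+\omega s^2t^2/2}\nu(dt)\to h(x)$ uniformly in $x$. This integral is therefore eventually positive. By (6.1), $h_Tf_{F,\sigma_0}$ is then the convolution of $\phi_s$ with a positive measure. That measure has mass $1+O(e^{-m})$, and we normalize it. ∎

**Lemma 6.3.** *If $f_0\in\mathcal A^{\rho_0,r_0,L_0}$ satisfies (c), then for each $\sigma\le1$ there is $F_*$ with $f_0\le(1+C\sigma^3)f_{F_*,\sigma}$.*

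*Proof.* All derivatives of $f_0$ are bounded. By (c) and the Landau–Kolmogorov inequalities on half-lines, they are integrable and vanish at infinity.

Integration by parts in the heat equation gives
$$
f_0-\big(f_0-\tfrac12\sigma^2f_0''\big)*\phi_\sigma=\tfrac14\int_0^{\sigma^2}y\,f_0^{(4)}*\phi_{\sqrt y}\,dy\le\tfrac16\sigma^4|f_0^{(4)}|*\phi_\sigma,
$$
where we used $\phi_{\sqrt y}\le\sigma y^{-1/2}\phi_\sigma$. So $u=(f_0-\frac12\sigma^2f_0'')_++\frac16\sigma^4|f_0^{(4)}|$ satisfies $u*\phi_\sigma\ge f_0$. It remains to show that $\int(\sigma^2f_0''-f_0)_+\lesssim\sigma^3$.

Let $J$ be a component of $\{f_0''>0\}$ and put $M_J=\sup_Jf_0''$. Within $J$, the integrand vanishes outside the set $\{f_0<\sigma^2M_J\}$. By convexity, this set is a union of at most two intervals on which $f_0$ is monotone.

On each such interval, $|((f_0')^2)'|\le2M_J|f_0'|$. So $(f_0')^2$ changes by at most $2\sigma^2M_J^2$, and $\int f_0''\le\sqrt2\sigma M_J$ over the interval. Thus $J$ contributes at most $2\sqrt2\sigma^3M_J$. Finally, $\sum_JM_J\le\|f_0'''\|_1$. ∎

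**Lemma 6.4.** *Let $f_0$ satisfy (c), and let $1/n\le\sigma\lesssim\min\{1,\ell^{1/\varpi-1/2}\}$. Suppose that $e^{-\Delta}f_0\le f_{F_*,\sigma}+n^{-5}$ for some $F_*$ and $\Delta\in[0,1]$. Then there is a set $E$ with $P_0(E^c)=o(1/n)$ such that, whenever all $X_i\in E$,*
$$
-\log Z_n\le n\Delta+C\sigma^{-1}\big\{\ell^{\lambda+1/\varpi+1/2}+\log^t(e+1/\sigma)\big\}.
$$

*Proof.* Choose $a\asymp\ell^{1/\varpi}$ with $a\ge4\sigma\sqrt\ell$ and $P_0(|X|>a)\le n^{-2}$. Let $E=\{|x|\le a:f_0(x)\ge n^{-3}\}$. Move the mass of $F_*$ outside $[-2a,2a]$ to the origin. On $[-a,a]$ this lowers $f_{F_*,\sigma}$ by at most $\phi_\sigma(a)\le n^{-7}$.

Cut $[-2a,2a]$ into $O(a/(\sigma\sqrt\ell))$ blocks of length at most $2\sigma\sqrt\ell$, and let $j=\lceil e^4\ell\rceil$. By Carathéodory's theorem, on each block $F_*$ can be replaced by a measure with at most $j$ atoms and the same moments of orders $0,\dots,j-1$. We have $\|\phi^{(j)}\|_\infty\le E|\zeta|^j\le j^{j/2}$. Taylor's formula therefore bounds the resulting uniform error by
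$$
2\sigma^{-1}(e\sqrt{\ell/j})^j\le n^{-7}.
$$
This produces a measure $F_N$ with $N\lesssim a\sqrt\ell/\sigma$ atoms.

Let $\xi=n^{-8}$. If $d_{BL}(F,F_N)\le6\xi$ and $\sigma'\in[\sigma,\sigma+\xi]$, then $\|f_{F,\sigma'}-f_{F_N,\sigma}\|_\infty\lesssim n^{-6}$. Hence $f_{F,\sigma'}\ge e^{-\Delta}(1-Cn^{-2})f_0$ on $E$. Lemma 5.1 and (A₀) bound the prior probability of these pairs from below. The result follows because $\log(N/\xi)+a^\delta\lesssim\ell^\lambda$. ∎

*Proof of Theorem 4.1.* Condition (a) with $m=6\ell$ gives a mixture $f_*=f_{F_*,\sigma_n}$ with
$$
\sigma_n=\rho(6\ell)^{1/2-1/r},\qquad\|f_0-f_*\|_\infty\le n^{-5}.
$$
Lemma 6.4 applies because $1/r+1/\varpi\ge1$. It shows that $K=C\ell^k$ is an evidence bound. By (1.1), $\|f_0-f_*\|_1\lesssim n^{-2}$. By (3.1), $\|R_\Omega f_0\|_p\lesssim n^{-2}$ whenever $4\sqrt\ell/\sigma_n\le\Omega\le n$.

• *A preliminary rate.* By (A₀) and (3.2), the posterior concentrates on $\sigma\ge c/K$. Apply Theorem 3.1 with $\Omega\asymp K\sqrt\ell$. It follows that the posterior concentrates on
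$$
B=\{\sigma\ge c/K,\ \|f_{F,\sigma}-f_*\|_1\le n^{-1/3}\}.
$$

• *Excluding small bandwidths.* For $\sigma\le\sigma_n/2$, write $f_*=v_\sigma*\phi_\sigma$, where $v_\sigma=F_**\phi_{(\sigma_n^2-\sigma^2)^{1/2}}$. Jensen's inequality gives
$$
f_*^2\le F_**\phi_{\sigma_n}^2\lesssim\sigma_n^{-1}F_**\phi_{\sigma_n/\sqrt2}\lesssim\sigma_n^{-1}v_\sigma .
$$
Thus $v_\sigma\ge n^{-\eta}$ wherever $f_0\ge n^{-\eta/3}$.

Conditions (a) and (c) provide an interval $J$ of fixed length on which $f_0\ge c$. Indeed, (c) bounds $\sup f_0$ from below, and (a) at a fixed large $m$ makes $f_0$ uniformly close to a function with bounded Lipschitz constant. By Lemma 5.2,
$$
\Pi(B\cap\{\sigma\le s\})\le\exp(-c\ell^{3/2}/s),\qquad s\le\sigma_n/2 .
$$
By (3.2), the posterior concentrates on $\sigma\ge c\ell^{3/2-k}$.

Under (d) we may instead take $J=[a',2a']$, with $a'$ a small multiple of $\ell^{1/\varpi}$. Lemma 5.2 then gives
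$$
\Pi(B\cap\{\sigma\le s\})\le\exp(-c\ell^k\sigma_n/s),\qquad s\le\sigma_n/2 .
$$
So the posterior concentrates on $\sigma\ge c\sigma_n$.

• *Conclusion.* Apply Theorem 3.1 again, with $\Omega\asymp\ell^{k-1}$ in general and with $\Omega\asymp\ell^{1/r}$ under (d). In both cases $\varepsilon^2\asymp\ell^k/n$, which gives the three assertions. Every estimate depends on $f_0$ only through the constants in the conditions. ∎

## 7. Appendix

### 7.1 Proof of Theorem 3.1

Consider $f=f_{F,\sigma}$ with $\sigma\ge4\sqrt\ell/\Omega$. By (3.1) and the hypothesis, $\|R_\Omega(f-f_0)\|_q\le C\varepsilon$ for all $q$. Young's inequality then gives
$$
\|f-f_0\|_q\le C\Omega^{1/2-1/q}\|f-f_0\|_2+C\varepsilon,\qquad q\ge2.\tag{7.1}
$$
By (7.1) and interpolation, it suffices to treat $p\in\{1,2\}$.

Let $\mathbb P_n$ be the empirical measure and $U_p=\|S_\Omega*(\mathbb P_n-P_0)\|_p$. We reject when $U_p>M\varepsilon/4$. We have $E_0U_2^2\lesssim\Omega/n$. Cauchy–Schwarz with the weight $1+x^2$ gives
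$$
E_0U_1\le n^{-1/2}\int(S_\Omega^2*f_0)^{1/2}\lesssim\sqrt{\Omega/n}.
$$
Since $\Omega/n\le\varepsilon^2/\ell$, the type I error tends to zero.

Now let $\|f-f_0\|_p>M\varepsilon$ with $M$ large. Then $D=\|S_\Omega*(f-f_0)\|_p\ge\|f-f_0\|_p/2$. Take a norming function $\psi$ in the unit ball of the dual space, and put $h=S_\Omega*\psi$. Then $U_p\ge D+(\mathbb P_n-P_f)h$, so acceptance implies $(\mathbb P_n-P_f)h\le-D/2$.

For $p=1$ we have $\|h\|_\infty\le\|S\|_1$. Hoeffding's inequality bounds the type II error by $e^{-cnD^2}$.

For $p=2$ we have $\|h\|_\infty\lesssim\sqrt\Omega$. By (7.1), also $P_fh^2\lesssim\|f\|_\infty\lesssim1+\sqrt\Omega D$. Bernstein's inequality gives the bound $\exp\{-cnD^2/(1+\sqrt\Omega D)\}$.

Since $\sqrt\Omega\varepsilon\le1$, both bounds are at most $e^{-cMn\varepsilon^2}\le e^{-2K}$ for large $M$. Now apply (3.2). ∎

### 7.2 Proof of Theorem 4.2

• *Construction.* Let $u(\theta)\propto e^{-|\theta|^\varpi}$ be a density, and put $g=(\phi+u*\phi)/2$. Fix $s\le1/64$, to be chosen below. Set
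$$
s_n=s\,\ell^{1/2-1/r},\qquad T_n=\frac{\sqrt\ell}{4s_n},\qquad e_n=\sqrt{\ell^k/n},\qquad\nu_n=e_n(1+\sqrt{T_n}),
$$
$$
h_n(x)=e_n\Big\{\sin(T_nx)+T_n^{-1/2}\int_{T_n}^{2T_n}\sin(yx)\,dy\Big\}.
$$
Thus $h_n$ is odd. It is a superposition of frequencies in $[T_n,2T_n]$ with total weight $\nu_n$.

For $r<2$, choose an infinite set $\mathcal N$ of integers so sparse that
$$
\sum_{j\in\mathcal N}j^{1/4}T_j\nu_j\le\frac14,\qquad\sum_{j\in\mathcal N,\,j>n}\nu_j\le\frac1n,\qquad s_n\le s\,s_n^-\qquad(n\in\mathcal N).
$$
Here $s_n^-$ is the value of $s_j$ at the preceding element of $\mathcal N$, or $1$ if there is none. For $r=2$ take $\mathcal N=\{n\}$, which has the same properties for large $n$. Define
$$
f_0=g+\tfrac12\phi\sum_{j\in\mathcal N}h_j,\qquad g_n=g+\tfrac12\phi\sum_{j\in\mathcal N,\,j<n}h_j .
$$

The sum $h=\sum_jh_j$ satisfies $|h|\le1/4$ and $|h'|\le1/2$. So $f_0$ is a positive density, monotone on the two tails, and $f_0\asymp g_n\asymp g$. Conditions (b), (c) and (d) follow.

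Apply (6.1) with $\sigma_0=1$, at a scale at most $s_j$. The frequencies of $h_j$ are amplified by at most $e^{4s_j^2T_j^2}=j^{1/4}$. Hence, for $n\in\mathcal N$, the function $\phi\,(1+\sum_{j\le n}h_j)$ is a mixture at scale $s_n$. In particular, $g_n$ is a mixture at scale $s_n^-$.

Given $m$, keep only the terms of $f_0$ with $\log j\le4m$. This leaves a mixture at scale $s(4m)^{1/2-1/r}$. The omitted terms total at most $e^{-m}$, which proves (a).

From now on $n\in\mathcal N$. Let $B$ be the event in the theorem.

• *On $B$ the bandwidth is small.* Let $\Omega=T_n/4$ and $\sigma\ge64s_n$. By (3.1), both $R_\Omega f_{F,\sigma}$ and $R_\Omega g_n$ are uniformly $O(n^{-3})$. On $[-T_n/2,T_n/2]$, the Fourier transform of $\phi h_n$ is at most $\nu_ne^{-T_n^2/8}$ in modulus. Therefore, uniformly in $x$,
$$
R_\Omega(f_0-f_{F,\sigma})=\tfrac12\phi h_n+O(1/n).
$$
On $[1/2,1]$ we have $h_n(x)=e_n\{\sin(T_nx)+O(T_n^{-1/2})\}$. On $[1/(2T_n),1/T_n]$ we have $h_n\ge0.4\,e_n\sqrt{T_n}$. The operator $R_\Omega$ is bounded on $L^p$, uniformly in $p$ and $\Omega$. So, for all $p$,
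$$
\|f_0-f_{F,\sigma}\|_p\gtrsim e_nT_n^{(1/2-1/p)_+}\gtrsim\varepsilon_{n,p}.
$$
If the constant in the definition of $B$ is small enough, then $B\subset\{\sigma<64s_n\}$.

• *The prior mass of $B$.* On $B$, inequality (1.1) gives $\|f_{F,\sigma}-g_n\|_1\le n^{-1/3}$. For $\sigma<64s_n$ we can write $g_n=v*\phi_\sigma$ with $v\ge\frac12u*\phi_{\sqrt{1-\sigma^2}}$. So $v\ge n^{-\eta}$ on $[a',2a']$, where $a'$ is a small multiple of $\ell^{1/\varpi}$. We use Lemma 5.2 for $\sigma\ge n^{-\eta}$ and (A₀) for $\sigma<n^{-\eta}$. This gives
$$
\Pi(B)\le\exp(-c_3\ell^k/s),
$$
with $c_3$ independent of $s$.

• *The evidence.* Apply Lemma 6.4 to $g_n$, at scale $s_n^-\ge\ell^{1/2-1/r}$. Since $f_0\lesssim g_n$, with $P_0^n$-probability tending to one,
$$
\int\prod_i(f_{F,\sigma}/g_n)(X_i)\,d\Pi\ge e^{-C\ell^k}.
$$
The ratio $f_0/g_n$ tends uniformly to $1$, and
$$
\int\frac{(f_0-g_n)^2}{g_n}\lesssim\int\phi h_n^2+n^{-2}\lesssim e_n^2,
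$$
because $|\int_T^{2T}\sin(yx)\,dy|\le\min\{T,2/|x|\}$. So the mean and the variance of $\sum_i\log(f_0/g_n)(X_i)$ are $O(\ell^k)$. By Chebyshev's inequality, $C_2\ell^k$ is an evidence bound along $\mathcal N$, with $C_2$ independent of $s$.

Choose $s\le c_3/(2C_2)$ and apply (3.2). ∎

### 7.3 Proof of Theorem 4.3

Condition (a) remains true when $r$ is lowered. So Theorem 4.1 shows that 3 implies 2, and 2 clearly implies 1.

Assume 1, with $\kappa>0$. Apply Lemma 5.3 with $s=s_n=c\ell^{-2\kappa}$, for small $c$. The posterior then concentrates on pairs with $\sigma>s_n$ and $\|f_{F,\sigma}-f_0\|_p\le Mn^{-1/2}\ell^\kappa$. Such pairs therefore exist. By (1.1), for all large $n$ there is a mixture $f_n$ at scale $s_n$ with $\|f_n-f_0\|_1\le n^{-1/3}$.

We have $\|f_n'\|_\infty\le s_n^{-2}$. The inequality $\|u\|_\infty^2\le\|u\|_1\|u'\|_\infty$ then gives $\|f_n-f_{2n}\|_\infty\lesssim n^{-1/7}$. Summing along $n,2n,4n,\dots$ yields $\|f_n-f_0\|_\infty\lesssim n^{-1/7}$. Taking $n=\lceil e^{7m}\rceil$ proves (a), with $1/r=1/2+2\kappa$. ∎

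### 7.4 Proof of Theorem 4.5

• *Upper bound.* Apply Lemmas 6.3 and 6.4 with $\sigma=n^{-1/4}$. They show that $K=n^{1/4}\ell^{C}$ is an evidence bound. By (A₀), the posterior concentrates on $\sigma\ge c/K$.

Take $\Omega\asymp K\sqrt\ell$. All moments of $S$ of positive order vanish, so $\|R_\Omega f_0\|_p\lesssim\Omega^{-3}\|f_0'''\|_p$ for $p=1,\infty$. Theorem 3.1 now gives the rate $n^{-3/8}\ell^C$ for $p\le2$.

• *Lower bound.* Let $f_0(x)=x^2\phi(x)$. Its Fourier transform is $(1-t^2)e^{-t^2/2}$, so the same $K$ is an evidence bound. Put $h=(MK/n)^{1/3}$ and $I_y=[y-h/10,\,y+h/10]$.

For $f=f_{F,\sigma}$, the function $y\mapsto e^{y^2/(2\sigma^2)}P_f(I_y)$ is a mixture of exponentials, hence log-convex. For $\sigma\ge h$ this gives
$$
P_f(I_h)^2\le e\,P_f(I_0)P_f(I_{2h}).
$$
On the other hand, $P_0(I_0)$, $P_0(I_h)$ and $P_0(I_{2h})$ are all of order $h^3$. Direct integration shows that
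$$
\lim_{h\to0}\frac{P_0(I_h)^2}{P_0(I_0)P_0(I_{2h})}>75>16e .
$$
So, for each such $f$, one of the three ratios $P_f(I_y)/P_0(I_y)$ lies outside $[1/2,2]$.

Reject when one of the three ratios $\mathbb P_n(I_y)/P_0(I_y)$ lies outside $[2/3,3/2]$. Chernoff's bounds make both error probabilities at most $6e^{-cnh^3}=6e^{-cMK}$. For large $M$, (3.2) shows that the posterior concentrates on $\sigma<h$.

Finally, apply Lemma 5.3 with $s=h$. With posterior probability tending to one,
$$
\|f_{F,\sigma}-f_0\|_p>c(nh)^{-1/2}\ge n^{-3/8}\ell^{-C}.\qquad∎
$$

## References

[1] Andrews, D. F. and Mallows, C. L. (1974). Scale mixtures of normal distributions. *J. Roy. Statist. Soc. B* 36, 99–102.

[2] Arbel, J., Gayraud, G. and Rousseau, J. (2013). Bayesian optimal adaptive estimation using a sieve prior. *Scand. J. Statist.* 40, 549–570.

[3] Castillo, I. (2008). Lower bounds for posterior rates with Gaussian process priors. *Electron. J. Statist.* 2, 1281–1299.

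[4] Davis, K. B. (1977). Mean integrated square error properties of density estimates. *Ann. Statist.* 5, 530–535.

[5] Donnet, S., Rivoirard, V., Rousseau, J. and Scricciolo, C. (2018). Posterior concentration rates for empirical Bayes procedures with applications to Dirichlet process mixtures. *Bernoulli* 24, 231–256.

[6] Ferguson, T. S. (1983). Bayesian density estimation by mixtures of normal distributions. In *Recent Advances in Statistics*, 287–302. Academic Press.

[7] Ghosal, S., Ghosh, J. K. and van der Vaart, A. W. (2000). Convergence rates of posterior distributions. *Ann. Statist.* 28, 500–531.

[8] Ghosal, S. and van der Vaart, A. W. (2001). Entropies and rates of convergence for maximum likelihood and Bayes estimation for mixtures of normal densities. *Ann. Statist.* 29, 1233–1263.

[9] Giné, E. and Nickl, R. (2011). Rates of contraction for posterior distributions in $L^r$-metrics, $1\le r\le\infty$. *Ann. Statist.* 39, 2883–2911.

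[10] Kruijer, W., Rousseau, J. and van der Vaart, A. (2010). Adaptive Bayesian density estimation with location-scale mixtures. *Electron. J. Statist.* 4, 1225–1257.

[11] Lo, A. Y. (1984). On a class of Bayesian nonparametric estimates: I. Density estimates. *Ann. Statist.* 12, 351–357.

[12] Ma, Y., Wu, Y. and Yang, P. (2024). On the best approximation by finite Gaussian mixtures. arXiv:2404.08913.

[13] Pitman, J. (1996). Some developments of the Blackwell–MacQueen urn scheme. In *Statistics, Probability and Game Theory*, IMS Lecture Notes 30, 245–267.

[14] Scricciolo, C. (2012). Adaptive Bayesian density estimation using Pitman-Yor or normalized inverse-Gaussian process kernel mixtures. arXiv:1210.8094. Journal version: *Bayesian Anal.* 9 (2014), 475–520.

[15] Shen, W., Tokdar, S. T. and Ghosal, S. (2013). Adaptive Bayesian multivariate density estimation with Dirichlet mixtures. *Biometrika* 100, 623–640.

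[16] Zhang, C.-H. (2009). Generalized maximum likelihood estimation of normal mixture densities. *Statist. Sinica* 19, 1297–1318.
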